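\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\LW{\Lambda_{\mathrm{WH}}}
\def\re{\operatorname{Re}}

\begin{document}

\title{A lower bound for the Cowling--Haagerup constant of $Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $Aut(F_n)$ and $Out(F_n)$ fail the complete metric approximation property when $n$ is large, and that their Cowling--Haagerup constants grow at least exponentially with $n$. The proof combines one family of relations among Nielsen automorphisms with Erd\H{o}s's solution of the Littlewood--Offord problem.
\end{abstract}
\maketitle

\section{Introduction}

In 1989 Cowling and Haagerup attached to a group $G$ a constant $\Lambda(G)\in[1,\infty]$ which measures how well its reduced $C^*$-algebra can be approximated by maps of finite rank \cite{CH}. The group is \emph{weakly amenable} if $\Lambda(G)<\infty$, and has the \emph{complete metric approximation property} if $\Lambda(G)=1$. Amenable groups and free groups have constant $1$, lattices in $Sp(n,1)$ have constant $2n-1$ \cite{CH}, and hyperbolic groups have finite constant \cite{O1}. Haagerup proved that $\Z^2\rtimes SL_2(\Z)$, and hence $GL_n(\Z)$ for $n\geq3$, is not weakly amenable \cite{H}.

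Much work on $Aut(F_n)$ and $Out(F_n)$ asks how closely they resemble these lattices. They are exact \cite{BGH}, and for $n\geq5$ they have property (T) \cite{KNO,KKN}. To our knowledge, no lower bound for their Cowling--Haagerup constants was known beyond the trivial bound $1$. The standard obstruction, due to Haagerup, Ozawa--Popa and Ozawa \cite{H,OP,O2}, needs an amenable subgroup on which its normalizer acts in a non-amenable way. It is also the obstruction behind the results of Cornulier and Valette on generalized Baumslag--Solitar groups \cite{CV}.

In this paper we give an obstruction that does not use normalizers. It uses a free abelian subgroup in which many different pairs of elements are conjugate. Only finitely many relations of $Aut(F_n)$ are involved. As in the presentation of Armstrong, Forrest and Vogtmann \cite{AFV}, these have the same form in every rank. Property (T) is not used.

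To describe the subgroup, let $a_0,a_1,\ldots,a_m$ be a basis of $F_{m+1}$, and let $A_m$ be the stabilizer of $a_0$ in $Aut(F_{m+1})$. For $1\leq i\leq m$ put
$$
\rho_i\colon\begin{cases}a_i\mapsto a_ia_0\\ a_k\mapsto a_k& k\neq i.\end{cases}
$$
These automorphisms form a basis for a subgroup $\Z^m$ of $A_m$. Our estimate also applies to Knudby's weak Haagerup constant $\LW\leq\Lambda$. Both constants are defined in Section~2.

\begin{theorem}\label{main}
We have $\LW(A_{26})>1$ and $\LW(A_{100})\geq1.005$. Consequently:
\begin{enumerate}
\item $\Lambda(Aut(F_n))\geq\LW(Aut(F_n))>1$ for $n\geq27$;
\item $\Lambda(Aut(F_n))\geq1.005^{\lfloor (n-1)/100\rfloor}$ for $n\geq1$.
\end{enumerate}
\end{theorem}

Since $Aut(F_{n-1})$ embeds in $Out(F_n)$, the same statements hold for outer automorphisms after a shift in rank.

\begin{corollary}
For $n\geq28$ we have $\LW(Out(F_n))>1$, and for $n\geq2$ we have
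$$\Lambda(Out(F_n))\geq1.005^{\lfloor (n-2)/100\rfloor}.$$
\end{corollary}

In terms of operator algebras this gives the following.

\begin{corollary}
Let $G$ be $Aut(F_n)$ with $n\geq27$, or $Out(F_n)$ with $n\geq28$. The identity map of $C^*_r(G)$ is not a pointwise limit of completely contractive maps of finite rank.
\end{corollary}

Letting the rank grow, we obtain:

\begin{corollary}
The stable group $\bigcup_n Aut(F_n)$ is not weakly amenable.
\end{corollary}

These results fall short of deciding whether an individual group $Out(F_n)$ is weakly amenable. We have not tried to optimize the numerical constants.

The idea of the proof is as follows. An approximate identity of norm close to $1$ determines something close to a probability measure on the dual torus of $\Z^m$, concentrated near $0$. The relations say that, in comparison with a coordinate $\theta_j$, any sum of other coordinates is distributed like a single coordinate. But a sum of many coordinates is usually larger than $\theta_j$.

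Spectral measures on a dual torus were used in this manner by Burger \cite{B} for $\Z^2\rtimes SL_2(\Z)$. Conjugacies between different products of commuting transvections underlie Gersten's proof that $Aut(F_n)$ is not a CAT(0) group \cite{G}, and the proof by Formanek and Procesi that it is not linear \cite{FP}.

\section{Multipliers and Erd\H{o}s's theorem}

Let $G$ be a countable group. A function $\varphi\colon G\to\mathbb C$ is a \emph{multiplier} if there are bounded maps $P,Q$ from $G$ to a Hilbert space such that
\begin{equation}\label{factor}
\varphi(y^{-1}x)=\langle P(x),Q(y)\rangle\qquad\text{for all }x,y\in G.
\end{equation}
Inner products are linear in the first variable. The infimum of $\sup\|P\|\cdot\sup\|Q\|$ over all such factorizations is a norm, denoted $\|\varphi\|_{cb}$. It dominates the supremum norm.

The constant $\Lambda(G)$ is the infimum of the numbers $C$ for which some sequence of finitely supported multipliers of norm at most $C$ converges pointwise to $1$. If the multipliers are only required to vanish at infinity, the infimum is $\LW(G)$ \cite{K}. Thus $1\leq\LW(G)\leq\Lambda(G)$, and neither constant increases on passing to a subgroup. We use two further facts.

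\begin{enumerate}
\item[(a)] $\Lambda(G\times H)=\Lambda(G)\Lambda(H)$ \cite{CH}.
\item[(b)] $\Lambda(G)=1$ if and only if the identity map of $C^*_r(G)$ is a pointwise limit of completely contractive maps of finite rank \cite{H}.
\end{enumerate}

On an abelian group, multipliers are Fourier transforms of measures. This is classical, but we include the short proof. Write $\T=\mathbb R/\Z$ and $e(u)=e^{2\pi iu}$, and let $\|\mu\|$ be the total variation norm of a complex measure $\mu$.

\begin{lemma}\label{measure}
Let $\psi$ be a multiplier on $\Z^d$. There is a unique complex measure $\mu$ on $\T^d$ with
$$\psi(k)=\int e(k\cdot\theta)\,d\mu(\theta),$$
and $\|\mu\|\leq\|\psi\|_{cb}$. If $\psi$ vanishes at infinity, then $|\mu|(\{\theta:k\cdot\theta=0\})=0$ for every nonzero $k\in\Z^d$.
\end{lemma}

\begin{proof}
Choose a factorization \eqref{factor}. For a finite cube $B\subset\Z^d$ put
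$$P_B(\theta)=|B|^{-1/2}\sum_{x\in B}e(-x\cdot\theta)P(x),$$
and define $Q_B$ in the same way. By Parseval's identity and the Cauchy--Schwarz inequality, the function $f_B=\langle P_B,Q_B\rangle$ has $L^1$-norm at most $\sup\|P\|\cdot\sup\|Q\|$. Moreover
$$\int e(k\cdot\theta)f_B(\theta)\,d\theta=\frac{|B\cap(B+k)|}{|B|}\,\psi(k).$$
As $B$ grows, a weak-$*$ limit of the measures $f_B\,d\theta$ has the required Fourier coefficients. These coefficients determine $\mu$, so we may take the infimum over factorizations to bound $\|\mu\|$.

Suppose that $\psi$ vanishes at infinity. Then so do the Fourier coefficients of $g\mu$ for every trigonometric polynomial $g$. By density the same is true for every $g\in L^1(|\mu|)$, and hence for the measure $|\mu|$. Dominated convergence now gives
$$|\mu|(\{k\cdot\theta=0\})=\lim_{L\to\infty}\frac1L\sum_{l=1}^L\int e(lk\cdot\theta)\,d|\mu|(\theta)=0.\qedhere$$
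\end{proof}

The combinatorial input is the following extension of Sperner's theorem \cite{E}.

\begin{theorem}\label{erdos}
{\bf (Erd\H{o}s)} Let $\mathcal F$ be a family of subsets of a $k$-element set containing no chain $X\subsetneq Y\subsetneq Z$. Then $|\mathcal F|$ is at most the sum of the two largest binomial coefficients $\binom ki$. Equivalently,
$$2^{-k}|\mathcal F|\leq p_k:=2^{-k}\binom{k+1}{\lfloor (k+1)/2\rfloor}.$$
\end{theorem}

\section{Computations}

Fix $m\geq2$ and put
$$q_m=\frac1m\sum_{k=0}^{m-1}p_k.$$
Note that $q_m\leq1$. We will prove that every real number $C>\LW(A_m)$ satisfies
\begin{equation}\label{key}
1-2q_m\leq C-1+\varepsilon,\qquad\text{where }\varepsilon=4\sqrt{2C(C-1)}.
\end{equation}

\subsection{Conjugate pairs}

By a \emph{pair} we mean $(I,j)$, where $1\leq j\leq m$ and $I\subseteq\{1,\ldots,m\}\setminus\{j\}$. Write $\rho_I=\prod_{i\in I}\rho_i$. Automorphisms are composed as functions.

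\begin{lemma}\label{conjugate}
Let $(I,j)$ and $(I',j')$ be pairs with $I$ and $I'$ nonempty. There is $s\in A_m$ such that
$$s\rho_Is^{-1}=\rho_{I'}\qquad\text{and}\qquad s\rho_js^{-1}=\rho_{j'}.$$
\end{lemma}

\begin{proof}
Choose $i\in I$ and define $\beta\in A_m$ by
$$
\beta\colon\begin{cases}a_k\mapsto a_ka_i^{-1}&k\in I\setminus\{i\}\\
a_k\mapsto a_k&\text{otherwise.}\end{cases}
$$
For $k\in I\setminus\{i\}$ we have
$$\rho_I(a_ka_i^{-1})=a_ka_0a_0^{-1}a_i^{-1}=a_ka_i^{-1}.$$
Thus $\rho_I$ fixes $\beta(a_k)$ for every $k\neq i$, and sends $\beta(a_i)$ to $\beta(a_i)\beta(a_0)$. This says that $\beta^{-1}\rho_I\beta=\rho_i$. Since $j\notin I$, the automorphism $\beta$ commutes with $\rho_j$. We may therefore assume that $I$ and $I'$ are singletons, and then a permutation of $a_1,\ldots,a_m$ will serve as $s$.
\end{proof}

\subsection{Measures on the torus}

Choose multipliers $\varphi_t$ on $A_m$, for $t=1,2,\ldots$, which vanish at infinity, converge pointwise to $1$, and have norm less than $C$. After rescaling, each has a factorization \eqref{factor} with $\|P(x)\|^2\leq C$ and $\|Q(x)\|^2\leq C$ for all $x$. We omit $t$ from the notation, and write $o(1)$ for a quantity tending to $0$ as $t\to\infty$.

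Apply Lemma~\ref{measure} to the function
$$k\mapsto\varphi(\rho_1^{k_1}\cdots\rho_m^{k_m}).$$
We obtain a measure $\mu$ on $\T^m$ with
$$\|\mu\|\leq C,\qquad \mu(\T^m)=\varphi(1)=1+o(1).$$
For $u\in\T$, let $|u|$ be the distance from $u$ to $0$. By the second part of Lemma~\ref{measure}, the numbers $|\theta_1|,\ldots,|\theta_m|$ are distinct for $|\mu|$-almost every $\theta$.

Write $\theta_I=\sum_{i\in I}\theta_i$. For a pair $(I,j)$, let $\mu_{I,j}$ be the image of $\mu$ under $\theta\mapsto(\theta_I,\theta_j)$. This is the measure on $\T^2$ associated to the multiplier
$$(k,l)\mapsto\varphi(\rho_I^k\rho_j^l).$$

\begin{lemma}\label{close}
If $I$ and $I'$ are nonempty, then
$$\|\mu_{I',j'}-\mu_{I,j}\|\leq\varepsilon+o(1).$$
\end{lemma}

\begin{proof}
Take $s$ from Lemma~\ref{conjugate}. For all $x,y\in A_m$,
$$\|P(x)-Q(y)\|^2\leq2C-2\re\varphi(y^{-1}x).$$
The three numbers $\varphi(1),\varphi(s),\varphi(s^{-1})$ tend to $1$. Comparing both $P(xs^{-1})$ and $P(x)$ with $Q(x)$, we find that
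$$\sup_x\|P(xs^{-1})-P(x)\|\leq2\sqrt{2(C-1)}+o(1).$$
The same bound holds with $Q$ in place of $P$. Now
\begin{align*}
\varphi(sy^{-1}xs^{-1})-\varphi(y^{-1}x)
={}&\langle P(xs^{-1})-P(x),\,Q(ys^{-1})\rangle\\
&+\langle P(x),\,Q(ys^{-1})-Q(y)\rangle.
\end{align*}
In each term one factor has norm at most $\sqrt C$, and the other satisfies the preceding bound. Rescale the factors in each term so that their bounds agree, and take the direct sum. This shows that the multiplier $g\mapsto\varphi(sgs^{-1})-\varphi(g)$ has norm at most $\varepsilon+o(1)$. Its restriction to $\langle\rho_I,\rho_j\rangle\cong\Z^2$ corresponds to $\mu_{I',j'}-\mu_{I,j}$, so Lemma~\ref{measure} finishes the proof.
\end{proof}

\subsection{Subset sums}

Define $\Psi\colon\T^m\to[0,1]$ by letting $\Psi(\theta)$ be the proportion of all $m2^{m-1}$ pairs $(I,j)$ for which
$$|\theta_I|\leq|\theta_j|.$$
Here $I$ is allowed to be empty. Let $U$ be the neighborhood of $0$ on which $|\theta_i|<1/(2m)$ for every $i$.

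\begin{lemma}\label{sums}
If $\theta\in U$ and the numbers $|\theta_i|$ are distinct, then $\Psi(\theta)\leq q_m$.
\end{lemma}

\begin{proof}
Represent the coordinates by real numbers in $(-1/(2m),1/(2m))$. Every subset sum lies in $(-1/2,1/2)$, so $|\cdot|$ is the ordinary absolute value on these sums.

Fix $j$, let $K=\{i:|\theta_i|>|\theta_j|\}$, and put $k=|K|$. Fix also the part of $I$ outside $K$. Let $X$ be the symmetric difference of $I\cap K$ with $\{i\in K:\theta_i<0\}$. Then $X$ runs once through the subsets of $K$, and
$$\theta_I=b+\sum_{i\in X}|\theta_i|$$
for a number $b$ independent of $X$.

If $X\subsetneq Y\subsetneq Z$, the sums belonging to $X$ and $Z$ differ by more than $2|\theta_j|$. They cannot both lie in $[-|\theta_j|,|\theta_j|]$. By Theorem~\ref{erdos}, the proportion of sets $I$ with $|\theta_I|\leq|\theta_j|$ is therefore at most $p_k$. As $j$ varies, $k$ takes each of the values $0,\ldots,m-1$ exactly once.
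\end{proof}

\subsection{Two estimates for one integral}

We first bound $\re\int\Psi\,d\mu$ from below. Let
$$E=\{(u,v)\in\T^2:|u|\leq|v|\},$$
so that $\int\Psi\,d\mu$ is the average of the numbers $\mu_{I,j}(E)$. Since the set where $|\theta_1|=|\theta_2|$ is $|\mu|$-null,
$$\mu_{\{1\},2}(E)+\mu_{\{2\},1}(E)=\mu(\T^m)=1+o(1).$$
One of these two terms has real part at least $\frac12-o(1)$.

All the measures $\mu_{I,j}$ have the same total mass. A complex measure of total mass zero takes, on any set, a value of modulus at most half its norm. Hence Lemma~\ref{close} gives
$$\re\mu_{I,j}(E)\geq\frac{1-\varepsilon}2-o(1)$$
whenever $I$ is nonempty. This also holds for empty $I$, because $\mu_{\emptyset,j}(E)=\mu(\T^m)$. There are finitely many pairs, and averaging over them yields
\begin{equation}\label{lower}
\re\int\Psi\,d\mu\geq\frac{1-\varepsilon}2-o(1).
\end{equation}

For the upper bound, let $\nu$ be the positive part of the signed measure $\re\mu$. Then
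$$\nu(\T^m)=\frac{\|\re\mu\|+\re\mu(\T^m)}2\leq\frac{C+1}2+o(1).$$
Choose a smooth function $h\colon\T^m\to[0,1]$, independent of $t$, which is supported in $U$ and has $h(0)=1$. Its Fourier series $\sum_k h_k\,e(k\cdot\theta)$ converges absolutely. Since $|\varphi|\leq C$ and $\varphi\to1$ pointwise,
$$\int h\,d\mu=\sum_kh_k\,\varphi(\rho_1^{k_1}\cdots\rho_m^{k_m})\longrightarrow h(0)=1.$$
It follows that $\nu(U)\geq1-o(1)$. By Lemma~\ref{sums}, we have $\Psi\leq q_m$ at $\nu$-almost every point of $U$. Therefore
\begin{equation}\label{upper}
\begin{aligned}
\re\int\Psi\,d\mu\leq\int\Psi\,d\nu
&\leq\nu(\T^m)-(1-q_m)\nu(U)\\
&\leq q_m+\frac{C-1}2+o(1).
\end{aligned}
\end{equation}
Comparing \eqref{lower} with \eqref{upper} and letting $t\to\infty$ proves \eqref{key}.

\subsection{The constants}

Put $c_l=4^{-l}\binom{2l}l$. Then $p_{2l-2}=p_{2l-1}=2c_l$ for $l\geq1$, and induction gives $\sum_{l=0}^rc_l=(2r+1)c_r$. Thus
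$$q_{2r}=\frac{2\big((2r+1)c_r-1\big)}r.$$

Since $c_{13}=10400600/4^{13}$, we have $q_{26}<0.49$. For $m=26$ the left side of \eqref{key} exceeds $0.02$, while the right side tends to $0$ as $C\to1$. Hence $\LW(A_{26})>1$.

Since $c_{50}\leq(50\pi)^{-1/2}<0.08$, we have $q_{100}<0.29$. For $m=100$ the left side of \eqref{key} exceeds $0.42$, while at $C=1.005$ the right side is less than $0.41$. Hence $\LW(A_{100})\geq1.005$.

Part (1) of Theorem~\ref{main} follows because $A_{26}$ embeds in $Aut(F_n)$ for $n\geq27$.

For part (2), let $d=\lfloor(n-1)/100\rfloor$. Choose a basis element $a_0$ of $F_n$ and $d$ disjoint sets of $100$ other basis elements. Each set, together with $a_0$, supports a copy of $A_{100}$ which fixes the rest of the basis. These copies commute because they all fix $a_0$. They generate their direct product, as one sees by restricting to the corresponding free factors. By fact (a),
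$$\Lambda(Aut(F_n))\geq\Lambda(A_{100})^d\geq1.005^d.$$

Finally, for $n\geq3$ an inner automorphism of $F_n$ which fixes the last basis element and preserves $F_{n-1}$ is trivial. So $Aut(F_{n-1})$ embeds in $Out(F_n)$, which gives Corollary~1; the case $n=2$ is trivial. Corollary~2 follows from fact (b), and Corollary~3 follows because the bound in part (2) tends to infinity.

\begin{thebibliography}{99}

\bibitem{AFV} H. Armstrong, B. Forrest and K. Vogtmann, \emph{A presentation for $Aut(F_n)$}, J. Group Theory 11 (2008).

\bibitem{BGH} M. Bestvina, V. Guirardel and C. Horbez, \emph{Boundary amenability of $Out(F_N)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{B} M. Burger, \emph{Kazhdan constants for $SL(3,\Z)$}, J. Reine Angew. Math. 413 (1991).

\bibitem{CV} Y. Cornulier and A. Valette, \emph{On equivariant embeddings of generalized Baumslag--Solitar groups}, Geom. Dedicata 175 (2015).

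\bibitem{CH} M. Cowling and U. Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. 96 (1989).

\bibitem{E} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945).

\bibitem{FP} E. Formanek and C. Procesi, \emph{The automorphism group of a free group is not linear}, J. Algebra 149 (1992).

\bibitem{G} S. M. Gersten, \emph{The automorphism group of a free group is not a CAT(0) group}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem{H} U. Haagerup, \emph{Group $C^*$-algebras without the completely bounded approximation property}, J. Lie Theory 26 (2016).

\bibitem{KKN} M. Kaluba, D. Kielak and P. W. Nowak, \emph{On property (T) for $Aut(F_n)$ and $SL_n(\Z)$}, Ann. of Math. 193 (2021).

\bibitem{KNO} M. Kaluba, P. W. Nowak and N. Ozawa, \emph{$Aut(F_5)$ has property (T)}, Math. Ann. 375 (2019).

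\bibitem{K} S. Knudby, \emph{The weak Haagerup property}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{O1} N. Ozawa, \emph{Weak amenability of hyperbolic groups}, Groups Geom. Dyn. 2 (2008).

\bibitem{O2} N. Ozawa, \emph{Examples of groups which are not weakly amenable}, Kyoto J. Math. 52 (2012).

\bibitem{OP} N. Ozawa and S. Popa, \emph{On a class of $\mathrm{II}_1$ factors with at most one Cartan subalgebra}, Ann. of Math. 172 (2010).

\end{thebibliography}

\end{document}
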